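\documentclass[twoside, a4paper, 10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\title{Multidimensional versions of Freedman's anchored rectangle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study packings of the cube $[0,1]^d$ by empty boxes whose lower corners are taken from a prescribed finite set containing the origin. In the plane a fixed proportion of the square can always be covered, and Freedman's conjecture predicts the proportion $1/2$. We prove that a fixed proportion can be covered in every dimension: volume $(20d)^{-23d}$ is always attainable. We also construct sets for which the attainable volume is exponentially small in $d$, so the optimal proportion is $\exp(-d^{1+o(1)})$. The proof uses a scheme of trimming and tiling by \textit{tableaux} that resembles one developed for Pl\"unnecke's inequality in $\bN^2$.
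\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

All boxes in this paper are axis-parallel. A box is \textit{anchored} at $p$ if $p$ is its lowest point in every coordinate.

\begin{mydef}[Anchored packings]\label{def: anchored}
Let $P\subset[0,1]^d$ be finite. An \textit{anchored packing} for $P$ is a family of boxes in $[0,1]^d$, each anchored at a point of $P$, whose interiors are pairwise disjoint and contain no point of $P$. Its \textit{volume} is the sum of the volumes of its boxes. We let $c_d$ be the supremum of all $c$ such that every finite $P\subset[0,1]^d$ with $0\in P$ has an anchored packing of volume at least $c$.
\end{mydef}

Clearly $c_1=1$. Equally spaced points on the diagonal of the square show that $c_2\leq\frac12$. The following problem dates from 1969 and was later popularized by Winkler \cite{Winkler}.

\begin{conj}[Freedman, see \cite{Tutte}]\label{conj: Freedman}
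We have $c_2=\frac12$.
\end{conj}

For about forty years it was not known whether $c_2$ is positive. Christ, Francke, Gebauer, Matou\v{s}ek and Uno \cite{Cake} showed that a set which only admits packings of small area must have doubly exponentially many points. Positivity was then established by Dumitrescu and T\'oth \cite{DT}, with the constant $0.09$. The best bound that we know of is the following.

\begin{thm}[Damerius, Kaaser, Kling and Schneider \cite{DKKS}]\label{thm: planar}
We have $c_2\geq0.39$.
\end{thm}

Variants with other anchoring rules, and with squares in place of rectangles, are treated in \cite{BDT}.

\subsection{Anchored packings in higher dimensions}

In dimension $d$ the diagonal gives $c_d\leq 1/d$. The question addressed in this paper is the higher dimensional counterpart of the theorem of Dumitrescu and T\'oth and of Freedman's conjecture.

\begin{question}\label{question: main}
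Let $d\geq3$. Is $c_d>0$? If so, is $c_d=1/d$?
\end{question}

The proofs in \cite{DT} and \cite{DKKS} cut the square into staircase-shaped tiles, one for each point of $P$, and take the largest rectangle in each tile. Tiles with no large rectangle are paid for by a charging argument that uses the planar geometry of staircases. To our knowledge, no positive lower bound for $c_d$ was previously known for any $d\geq3$.

\subsection{Tableaux and trimming}

Our approach has a parallel in additive combinatorics. To extend Pl\"unnecke's density inequality to $\bN^2$, Bulinski \cite{Bulinski} works with \textit{tableau regions}, which are finite unions of boxes anchored at the origin. His argument prepares the ground for Pl\"unnecke's inequality in three steps. The given set is first \textit{trimmed}, by an induction on a maximal offending tableau, so that no upper region has too large an average. The region lying above the set is then compared with a grid, and rows and columns too close to its boundary are discarded. Finally, that region is tiled by translates of tableau regions. A one-dimensional form of trimming appears in Jin's work \cite{Jin}.

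We use three similar steps, although Pl\"unnecke's inequality itself plays no role. The main difference is in what is trimmed. The region above $P$ is tiled by translated tableau regions, and we trim so that the anchor of the current tile cannot advance too quickly along any upper segment of a diagonal line. At a point that survives the trimming, the long sides of the tile are unobstructed. Those directions can then be projected away, which permits an induction on the dimension. In particular, we do not try to find a large box inside each tile. The tiles only tell us where to project, and in which directions.

\subsection{Statements of main results and applications}

We answer the first part of Question~\ref{question: main} affirmatively for all $d$, and the second part negatively for all $d\geq5$.

\begin{thm}\label{thm: main}
For every $d\geq1$ we have
$$(20d)^{-23d}\leq c_d\leq 3^{-\lfloor d/3\rfloor}.$$
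Moreover, $c_d<1/d$ whenever $d\geq5$.
\end{thm}

Thus $\log(1/c_d)$ is determined up to a factor $O(\log d)$. There is also a version for sets that need not contain the origin. For $x,y\in\bR^n$ write $[x,y)=\prod_i[x_i,y_i)$, let $\one=(1,\ldots,1)$, and let $|\cdot|$ denote Lebesgue measure.

\begin{thm}\label{thm: no origin}
Let $P\subset[0,1)^d$ be finite and let $U=\bigcup_{p\in P}[p,\one)$. Then $P$ has an anchored packing of volume at least $8^{-d}(20d)^{-23d}|U|$.
\end{thm}

Every anchored box lies in the closure of $U$. So, in each fixed dimension, the largest volume of an anchored packing is comparable to $|U|$. Both lower bounds are deduced from the following statement, which is the one suited to induction.

\begin{thm}\label{thm: general}
Let $d\geq1$, $M=20d$ and $0\leq n\leq d$. Suppose that $P\subset[0,1)^n$ is finite, that $P_0\subset P\cap[0,1-\frac1M)^n$ is non-empty, and put
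$$U=\bigcup_{p\in P_0}[p,\one).$$
Then $U$ contains pairwise disjoint boxes $[p,z)$, each meeting $P$ exactly in its anchor $p$, of total volume at least $M^{-23n}|U|$.
\end{thm}

Here $[0,1)^0$ is a single point of volume $1$. Taking $n=d$ and $P_0=\{0\}$ gives the lower bound in Theorem~\ref{thm: main}. Points with a coordinate equal to $1$ may be ignored there, since they are not interior to any box.

\subsection{Examples: hyperbolas and products of diagonals}

The first example shows that the points of $P$ cannot be treated one at a time.

\begin{eg}
Let $P\subset[0,1)^2$ consist of the origin and the points $(2^{-i},2^{i-k})$ for $0<i<k$. The part of the square that only the origin can cover is the tableau region
$$\bigcup_{i=0}^{k-1}[0,2^{-i})\times[0,2^{i+1-k}),$$
of area $(k+1)2^{-k}$. An empty rectangle anchored at the origin has area at most $2^{1-k}$, which is a proportion $2/(k+1)$ of this region.
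\end{eg}

The upper bounds come from small perturbations of cartesian products of diagonals.

\begin{prop}\label{prop: products}
If $d=d_1+\cdots+d_r$ with positive integers $d_j$, then $c_d\leq(d_1d_2\cdots d_r)^{-1}$.
\end{prop}

\textbf{Proof:} See Appendix~\ref{appendix: products}. $\blacksquare$

Taking as many of the $d_j$ as possible equal to $3$ gives $c_d\leq3^{-\lfloor d/3\rfloor}$. The partition $d=2+(d-2)$ gives $c_d\leq\frac1{2(d-2)}$, which is less than $1/d$ for $d\geq5$. This accounts for the remaining assertions of Theorem~\ref{thm: main}.

\subsection{A remark about the plane}

We have not optimized the constants. For $d=2$ our lower bound is far weaker than Theorem~\ref{thm: planar}, and we make no progress on Conjecture~\ref{conj: Freedman}.

\subsection{Organization of the paper}

Section~\ref{sec: tableaux} sets up the tiling by translated tableaux and shows how packings are lifted from lower dimensions. Section~\ref{sec: trimming} contains the trimming lemma. In Section~\ref{sec: grids} we attach a scale and a grid cell to the points that survive the trimming. These cells are assembled in Section~\ref{sec: proof} to prove Theorem~\ref{thm: general}. Section~\ref{sec: questions} lists some open problems. Proposition~\ref{prop: products} and Theorem~\ref{thm: no origin} are proved in Appendices~\ref{appendix: products} and~\ref{appendix: no origin}.

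\section{Tableaux}\label{sec: tableaux}

From now on boxes are half-open. A \textit{$P$-packing} is a family of pairwise disjoint boxes $[p,z)$ with $[p,z)\cap P=\{p\}$. We write $x\leq y$ if $x_i\leq y_i$ for all $i$, and we put $\Sigma(x)=\sum_ix_i$. For a set $I$ of coordinates, $x_I$ and $E_I$ denote the projections of a point $x$ and of a set $E$ to $\bR^I$. Throughout Sections~\ref{sec: tableaux}--\ref{sec: proof} the integer $d$ is fixed, and
\begin{equation}\label{constants}
M=20d,\qquad K=M^3,\qquad A=M^4,\qquad L=M^5,\qquad \gamma=M^{-23}.
\end{equation}

\textbf{Standing assumptions:} We take $1\leq n\leq d$, and $P$, $P_0$ and $U$ as in Theorem~\ref{thm: general}. A point of $P$ outside $U$ does not obstruct any box inside $U$. We therefore assume that $P\subset U$. Then $[p,\one)\subset U$ for every $p\in P$.

\begin{mydef}[Heights and anchors]
If $z\in\bR^n$ lies above some point of $P$, its \textit{height} is
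$$h(z)=\max\{\Sigma(p) \mid p\in P,\ p\leq z\}.$$
We let $p(z)$ be the first point attaining this maximum, in some fixed ordering of $P$.
\end{mydef}

If $p(z)=p$ and $p\leq z'\leq z$, then $p(z')=p$. Hence the non-empty sets $\{z\in U\mid p(z)=p\}$ tile $U$ by translated tableau regions. In the plane these are the tiles of \cite{DT}.

Let $U^{(i)}$ be the projection of $U$ along the $i$th coordinate. As $U$ contains the product of $U^{(i)}$ with $[1-\frac1M,1)$, we have
\begin{equation}\label{faces}
|U^{(i)}|\leq M|U|.
\end{equation}
We will need one further estimate of this kind.

\begin{lemma}\label{lemma: thickening}
If $Y\subset\bR^m$ is a finite union of boxes whose sides all have length at least $\lambda$, then
$$|Y+[-\tau,\tau]^m|\leq(1+2\tau/\lambda)^m|Y|\qquad\text{for all }\tau\geq0.$$
\end{lemma}

\textbf{Proof:} An axis-parallel line meets $Y$ in intervals of length at least $\lambda$. Thickening by $\tau$ in both senses along that axis therefore multiplies the measure by at most $1+2\tau/\lambda$. The result is again a union of boxes with sides at least $\lambda$, so we may treat the axes one after another. $\blacksquare$

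\begin{mydef}[Closed boxes]
A box $W$ is \textit{closed in the directions $S$} if, for every $q\in P\cap W$ and every $i\in S$, the coordinate $q_i$ lies in the lower half of the $i$th side of $W$.
\end{mydef}

Directions in which a box is closed can be forgotten, at the cost of a factor $2$ each.

\begin{lemma}[Lifting]\label{lemma: lifting}
Suppose that $W$ is closed in the directions $S$, where $S$ has $s$ elements, and let $P'=(P\cap W)_{S^c}$. Given a $P'$-packing of volume $V$ inside $W_{S^c}$, there is a $P$-packing inside $W$ whose boxes project to the given boxes and whose volume is at least $2^{-s}|W_S|V$.
\end{lemma}

\textbf{Proof:} Let $u$ be the upper corner of $W$, and let $R$ be one of the given boxes, with anchor $q'$. Among the points of $P\cap W$ that project to $q'$, choose a maximal one $q$. Replace $R$ by $[q_S,u_S)\times R$. This box is anchored at $q$, and closedness shows that its volume is at least $2^{-s}|W_S||R|$. Any point of $P$ in it lies in $W$, projects to $q'$ and lies above $q$, so it equals $q$. The new boxes are disjoint because their projections are. $\blacksquare$

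\section{Trimming lemma}\label{sec: trimming}

The height function is monotone, so we only need to control it along lines parallel to $\one$. Consequently a one-dimensional trimming lemma suffices. It is a form of the rising sun lemma of Riesz \cite{Riesz}. We prove it in the manner of the Trimming Lemma of \cite{Bulinski}, by removing an extremal offending region and applying induction to what remains.

\begin{lemma}\label{lemma: trimming}
Let $\rho:[t_0,\infty)\to\bR$ be a non-decreasing, right-continuous step function with finitely many jumps, whose total increase is $D$. Call $t$ \textit{bad} if
$$\rho(b)-\rho(t)>K(b-t)\qquad\text{for some }b>t.$$
Then the set of bad points has measure at most $D/K$.
\end{lemma}

\textbf{Proof:} We use induction on the number of jumps. We may assume that bad points exist, and we let $a$ be their infimum. In the definition of a bad point one can always take $b$ to be a jump. There are finitely many jumps, so a single jump $b>a$ serves for a sequence of bad points tending to $a$. Since $\rho$ is non-decreasing, it follows that
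$$K(b-a)\leq\rho(b)-\rho(a)\leq\rho(b)-\rho(t_0).$$
The bad points smaller than $b$ lie in $[a,b)$, so they have measure at most $(\rho(b)-\rho(t_0))/K$. The remaining bad points are those of the restriction of $\rho$ to $[b,\infty)$. This restriction has fewer jumps and total increase $D-(\rho(b)-\rho(t_0))$, so the induction hypothesis finishes the proof. $\blacksquare$

\begin{mydef}[Regular points]
A point $z\in U$ is \textit{regular} if
\begin{enumerate}[label=(\textbf{\roman*})]
\item\label{reg: trimmed} $h(z+t\one)\leq h(z)+Kt$ for all $t>0$;
\item\label{reg: margin} $z_i\leq1-1/K$ for all $i$;
\item\label{reg: generic} $z_i>p(z)_i$ for all $i$.
\end{enumerate}
\end{mydef}

\begin{lemma}\label{lemma: regular}
The regular points have measure at least $|U|/2$.
\end{lemma}

\textbf{Proof:} Let $F_i$ be the set of $y$ in the closure of $U$ with $y_i=1$. Its $(n-1)$-dimensional measure is $|U^{(i)}|$. Every point of $U$ lies on a line $y+\bR\one$ with $y$ in some $F_i$, and the map $(y,t)\mapsto y+t\one$ from $\{y_i=1\}\times\bR$ to $\bR^n$ preserves measure. On each such line, $h$ is defined on a closed half-line, where it is a step function as in Lemma~\ref{lemma: trimming} with total increase at most $n$. By that lemma and (\ref{faces}), condition \ref{reg: trimmed} fails on a subset of $U$ of measure at most
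$$\frac nK\sum_i|U^{(i)}|\leq\frac{n^2M}{K}|U|.$$
Condition \ref{reg: margin} fails on a subset of measure at most $\frac1K\sum_i|U^{(i)}|\leq\frac{nM}{K}|U|$, and \ref{reg: generic} fails on a null set. Finally, $(n^2+n)M/K\leq 2d^2/M^2<\frac12$. $\blacksquare$

\section{Scales, grids and closed cells}\label{sec: grids}

The coordinates of $z-p(z)$ can have very different sizes. We sort them into long, intermediate and short ones. The threshold is chosen so that the cost of this step is exponential only in the number of long coordinates, which are the ones that will be projected away.

\begin{lemma}[Choosing a scale]\label{lemma: scale}
For each $a\in(0,1)^n$ there are an integer $k\geq1$, a partition $\{1,\ldots,n\}=S\sqcup T\sqcup J$, and integers $e_i$ for $i\in S\cup T$, with the following properties. Here $s$ is the number of elements of $S$ and $w=L^{-k}$.
\begin{enumerate}[label=(\textbf{\alph*})]
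\item We have $s\geq1$, and $T$ has at most $s$ elements.
\item The $e_i$ are positive on $S$ and zero on $T$, and $\sum_ie_i\leq2s$.
\item We have $a_i>w$ for $i\in S$, $\ a_i\leq L^{e_i}w$ for $i\in S\cup T$, and $a_i\leq w/L$ for $i\in J$.
\end{enumerate}
\end{lemma}

\textbf{Proof:} Define $\ell_i\geq0$ by $L^{-\ell_i-1}<a_i\leq L^{-\ell_i}$, and let $m_j$ be the number of $i$ with $\ell_i\leq j$. Let $k$ be the least integer with $m_{k-1}\geq1$ and $m_k\leq2m_{k-1}$. It exists because $m_j=n$ for large $j$, and it is positive. Put
$$S=\{i\mid\ell_i<k\},\qquad T=\{i\mid\ell_i=k\},\qquad J=\{i\mid\ell_i>k\},\qquad e_i=k-\ell_i.$$
Only the bound on $\sum_ie_i$ needs an argument. Minimality of $k$ gives $m_{j-1}\leq m_j/2$ for all $j\leq k-1$. Hence $\sum_ie_i=\sum_{j=0}^{k-1}m_j\leq2m_{k-1}=2s$. $\blacksquare$

For a regular point $z$ we apply this construction to $a=z-p(z)$. We call $k$ the \textit{scale} of $z$, and $(S,T,(e_i))$ its \textit{type}. For a given $s$ there are at most $n^s$ choices of $S$, at most $(n+1)^s$ choices of $T$, and at most $\binom{2s}{s}\leq4^s$ choices of $(e_i)$. So there are at most $(8d^2)^s=(M^2/50)^s$ types with that value of $s$. Since $\sum_{s\geq1}50^{-s}<1$, Lemma~\ref{lemma: regular} provides a type for which the set $G$ of regular points of that type satisfies
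\begin{equation}\label{size of G}
|G|\geq\tfrac12M^{-2s}|U|.
\end{equation}
We fix this type from here on and write $I=S\cup T$.

\begin{mydef}[Grids and well placed points]
For $k\geq1$ put $w_k=L^{-k}$ and $\eps_k=w_k/A$. A \textit{grid of scale $k$} is a translate of the standard tiling of $\bR^n$ by boxes, called \textit{cells}, whose sides have length $w_k$ in the directions $S$ and length $\eps_k$ in the other directions.

Suppose that such a grid is given and that $z\in G$ has scale $k$. Let $W(z)$ be the cell containing $p=p(z)$, and let $v$ be its lower corner. We say that $z$ is \textit{well placed} if
\begin{equation}\label{well placed}
p_i<v_i+\eps_k\quad(i\in S),\qquad\qquad p_i<v_i+\left(1-\tfrac1M\right)\eps_k\quad(i\notin S).
\end{equation}
\end{mydef}

For a uniformly random translate of the grid, a given $z$ is well placed with probability $A^{-s}(1-\frac1M)^{n-s}\geq\frac12A^{-s}$. By Fubini's theorem we may choose, separately for each $k$, a grid $\cW_k$ for which at least this proportion of the points of $G$ of scale $k$ are well placed. Let $G'$ be the resulting set of well placed points of all scales. By (\ref{size of G}),
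\begin{equation}\label{size of G'}
|G'|\geq\tfrac14M^{-6s}|U|.
\end{equation}
A cell of $\cW_k$ is \textit{active} if it equals $W(z)$ for some $z\in G'$ of scale $k$. The next lemma is where the trimming is used.

\begin{lemma}\label{lemma: closed}
Every active cell is contained in $(-\infty,1)^n$ and is closed in the directions $S$.
\end{lemma}

\textbf{Proof:} Let $W=W(z)$ have lower corner $v$, and write $p=p(z)$, $w=w_k$ and $\eps=\eps_k$. Take $y\in W$. For $i\in S$ we have $y_i<p_i+w<z_i$ by Lemma~\ref{lemma: scale}. For $i\notin S$ we have $y_i<p_i+\eps\leq z_i+\eps$. Thus $y_i<z_i+\eps$ for every $i$. Since $\eps\leq1/K$, condition \ref{reg: margin} gives the first claim.

Now let $q\in P\cap W$. We have just seen that $q\leq z+\eps\one$. Condition \ref{reg: trimmed} and (\ref{well placed}) yield
$$\Sigma(q)\leq h(z+\eps\one)\leq\Sigma(p)+K\eps<\Sigma(v)+(K+n)\eps.$$
All coordinates of $q-v$ are non-negative, so each of them is less than $(K+n)\eps\leq A\eps/2=w/2$. $\blacksquare$

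A packing obtained from an active cell may occupy only a tiny part of that cell. We therefore reserve for it a smaller region, leaving the rest of the cell available to finer scales.

\begin{mydef}[Reserved regions]\label{def: reserved}
Let $W=[v,u)\in\cW_k$ be active. Let $Q_W$ be the set of $q\in P\cap W$ with $q_i<u_i-\eps_k/M$ for all $i\notin S$, and put
$$V_W=\bigcup_{q\in Q_W}[q_{S^c},u_{S^c}),\qquad Y_W=\bigcup_{q\in Q_W}[q_J,u_J),\qquad\Omega_W=W_I\times Y_W.$$
We call $\Omega_W\subset W$ the \textit{reserved region} of $W$.
\end{mydef}

Directly from the definition, $Y_W$ is a union of boxes with sides at least $\eps_k/M$, and
\begin{equation}\label{V and Y}
\prod_{i\in T}[u_i-\eps_k/M,u_i)\times Y_W\ \subset\ V_W\ \subset\ W_T\times Y_W.
\end{equation}
If $z\in G'$ has scale $k$ and $W=W(z)$, then $p(z)\in Q_W$ by (\ref{well placed}). For $i\in J$ we also have $0\leq z_i-p(z)_i\leq w_k/L=\eps_k/M$. Therefore
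\begin{equation}\label{z in Y}
p(z)\in\Omega_W\qquad\text{and}\qquad z_J\in Y_W.
\end{equation}

\section{Proof of Theorem~\ref{thm: general}}\label{sec: proof}

We argue by induction on $n$, the case $n=0$ being trivial. Let $n\geq1$ and assume the theorem in all smaller dimensions. We use the type, the grids and the set $G'$ of Section~\ref{sec: grids}. Below, $t$ denotes the number of elements of $T$, so that $t\leq s$ and $I$ has $s+t$ elements.

\textbf{Claim 1:} For each active $W\in\cW_k$ there is a $P$-packing inside $\Omega_W\cap U$ of volume at least
\begin{equation}\label{local volume}
\gamma^{n-s}\,2^{-s}M^{-5s}\,w_k^{s+t}\,|Y_W|.
\end{equation}

\textbf{Proof of Claim 1:} The set $W_{S^c}$ is a cube of side $\eps_k$ in dimension $n-s$. After rescaling it to the unit cube, the projections of $P\cap W$ and $Q_W$ satisfy the hypotheses of Theorem~\ref{thm: general}, with $V_W$ in the role of $U$. The induction hypothesis gives a packing for $(P\cap W)_{S^c}$ inside $V_W$, of volume at least $\gamma^{n-s}|V_W|$. By Lemmas~\ref{lemma: closed} and~\ref{lemma: lifting}, it lifts to a $P$-packing inside $W_S\times V_W$ of volume at least $\gamma^{n-s}(w_k/2)^s|V_W|$.

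By (\ref{V and Y}), this packing lies in $\Omega_W$, and
$$|V_W|\geq(\eps_k/M)^t|Y_W|\geq M^{-5s}w_k^t|Y_W|.$$
Its boxes are anchored at points of $P$ and lie in $(-\infty,1)^n$, so they are contained in $U$. $\square$

We now make a selection of Vitali type. Going through $k=1,2,\ldots$ in turn, \textit{keep} an active cell $W\in\cW_k$ if it is disjoint from the reserved regions of all cells kept at earlier scales. Distinct cells of one grid are disjoint, so the reserved regions of the kept cells are pairwise disjoint. Each contains a point of $P$ by (\ref{z in Y}), so there are finitely many. The packings supplied by Claim 1 for the kept cells thus combine into a single $P$-packing inside $U$. It remains to bound its volume from below.

For a kept cell $W\in\cW_k$, let $\widehat\Omega_W$ be the set of $z\in\bR^n$ for which some $y\in\Omega_W$ satisfies
$$|z_i-y_i|\leq2L^{e_i}w_k\quad(i\in I),\qquad\qquad|z_i-y_i|\leq\eps_k/L\quad(i\in J).$$
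In a direction $i\in I$ this set has extent at most $5L^{e_i}w_k$. In the directions $J$ we apply Lemma~\ref{lemma: thickening} to $Y_W$, with $\lambda=\eps_k/M$ and $\tau=\eps_k/L$, and note that $(1+2M^{-4})^n\leq2$. Using $s+t\leq2s$ and $\sum_ie_i\leq2s$, we obtain
\begin{equation}\label{enlarged volume}
|\widehat\Omega_W|\leq2\cdot25^sM^{10s}\,w_k^{s+t}\,|Y_W|.
\end{equation}

\textbf{Claim 2:} The sets $\widehat\Omega_W$, with $W$ kept, cover $G'$.

\textbf{Proof of Claim 2:} Let $z\in G'$ have scale $k$, and write $p=p(z)$ and $W=W(z)$. Every $y\in W$ satisfies
\begin{equation}\label{distance in I}
|z_i-y_i|\leq(z_i-p_i)+w_k\leq2L^{e_i}w_k\qquad(i\in I).
\end{equation}
If $W$ is kept, then the point $y=(p_I,z_J)$ lies in $\Omega_W$ by (\ref{z in Y}), and hence $z\in\widehat\Omega_W$.

Otherwise there is a point $y\in W\cap\Omega_{W'}$, for some kept cell $W'$ of scale $k'<k$. Both $z_J$ and $y_J$ lie in $W_J$, so $|z_i-y_i|\leq\eps_k\leq\eps_{k'}/L$ for $i\in J$. Together with (\ref{distance in I}) and $w_k\leq w_{k'}$, this shows that $z\in\widehat\Omega_{W'}$. $\square$

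Comparing (\ref{local volume}) with (\ref{enlarged volume}), the packing attached to a kept cell $W$ has volume at least
$$\frac{\gamma^{n-s}}{2\cdot50^sM^{15s}}\,|\widehat\Omega_W|.$$
We sum over the kept cells and use Claim 2 and (\ref{size of G'}). The total volume is at least
$$\frac{\gamma^{n-s}}{2\cdot50^sM^{15s}}\,|G'|\ \geq\ \frac{\gamma^{n-s}}{8\cdot50^sM^{21s}}\,|U|\ \geq\ \gamma^{n-s}M^{-23s}|U|\ =\ \gamma^n|U|,$$
where the second inequality holds because $8\cdot50^s\leq400^s\leq M^{2s}$. This completes the induction. $\blacksquare$

\section{Further questions}\label{sec: questions}

Our argument loses a power of $d$ for each direction that is projected away, whereas products of diagonals lose only a constant factor per direction.

\begin{question}
Is there an absolute constant $c>0$ such that $c_d\geq c^d$ for all $d$?
\end{question}

Proposition~\ref{prop: products} improves on the diagonal only from dimension five onwards. In dimension four, the diagonal and the product of two planar diagonals give the same bound.

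\begin{question}
Is $c_3=\frac13$? Is $c_4=\frac14$?
\end{question}

\appendix

\section{Products of diagonals}\label{appendix: products}

Here we prove Proposition~\ref{prop: products}. Split the coordinates into blocks of sizes $d_1,\ldots,d_r$, and let $\one_j$ be the indicator vector of the $j$th block. Fix an integer $N\geq2$ and a number $0<\eta<1/(rN^2)$. For $t\in\{0,\ldots,N-1\}^r$ put
$$x_t=\sum_{j=1}^r\frac{t_j}{N}\one_j+\eta(t_1+\cdots+t_r)\one.$$
These points form a set $P\subset[0,1)^d$ containing the origin.

Consider a box in $[0,1]^d$ that is anchored at $x_t$ and has no point of $P$ in its interior. If one of its sides is at most $\eta$, then its volume is at most $\eta$. Suppose instead that all of its sides exceed $\eta$. We claim that in each block $j$ some side is at most $\frac1N+\eta$. This is clear when $t_j=N-1$. When $t_j<N-1$, the point $x_t+\frac1N\one_j+\eta\one$ belongs to $P$, and it would be interior to the box if the claim failed.

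Every side in block $j$ is at most $1-t_j/N$. So in all cases the box has volume at most
$$\eta+\prod_{j=1}^r\left(\frac1N+\eta\right)\left(1-\frac{t_j}N\right)^{d_j-1}.$$
In an anchored packing each point anchors at most one box of positive volume. Also,
$$\frac1N\sum_{m=0}^{N-1}\left(1-\frac mN\right)^{d_j-1}\leq\frac1{d_j}+\frac1N.$$
Summing over $t$, we find that
$$c_d\leq\eta N^r+(1+\eta N)^r\prod_{j=1}^r\left(\frac1{d_j}+\frac1N\right).$$
Letting first $\eta\to0$ and then $N\to\infty$ gives the proposition. $\blacksquare$

\section{Sets without the origin}\label{appendix: no origin}

Here we deduce Theorem~\ref{thm: no origin} from Theorem~\ref{thm: general}. The \textit{class} of $p\in[0,1)^d$ is the vector $j$ of non-negative integers determined by
$$2^{-j_i-1}<1-p_i\leq2^{-j_i}\qquad(1\leq i\leq d).$$
Let $\mathcal J$ be the set of classes of points of $P$. For all $p$ of class $j$, the boxes $[p,\one)$ lie in one box of volume $2^{-\Sigma(j)}$. Hence
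$$|U|\leq\sum_{j\in\mathcal J}2^{-\Sigma(j)}.$$
Sort the elements of $\mathcal J$ by their residues modulo $2$. One of the $2^d$ resulting parts, say $\mathcal J'$, satisfies $\sum_{j\in\mathcal J'}2^{-\Sigma(j)}\geq2^{-d}|U|$.

For each $j\in\mathcal J'$ choose a point $p\in P$ of class $j$, and put
$$B_j=\prod_{i=1}^d\left[p_i,\ 1-2^{-j_i-2}\right).$$
Then $|B_j|\geq4^{-d}2^{-\Sigma(j)}$. Every $x\in B_j$ satisfies $2^{-j_i-2}<1-x_i\leq2^{-j_i}$ for all $i$. Two distinct elements of $\mathcal J'$ differ by at least $2$ in some coordinate, so the boxes $B_j$ are pairwise disjoint. Their total volume is at least $8^{-d}|U|$.

Each $B_j$ is anchored at a point of $P$. Rescale it to $[0,1)^d$ and apply Theorem~\ref{thm: general} to the image of $P\cap B_j$, with $n=d$ and $P_0=\{0\}$. This gives a $P$-packing inside $B_j$ of volume at least $(20d)^{-23d}|B_j|$. The union of these packings over $j\in\mathcal J'$ has the required volume. $\blacksquare$

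\begin{thebibliography}{9}

\bibitem{BDT}
K.~Balas, A.~Dumitrescu and C.~D. T\'oth.
\newblock Anchored rectangle and square packings.
\newblock {\em Discrete Optim.}, 26:131--162, 2017.

\bibitem{Bulinski}
K.~Bulinski.
\newblock Multidimensional lower density versions of Pl\"unnecke's inequality.
\newblock arXiv:1604.01462, 2016.

\bibitem{Cake}
T.~Christ, A.~Francke, H.~Gebauer, J.~Matou\v{s}ek and T.~Uno.
\newblock A doubly exponentially crumbled cake.
\newblock {\em Electron. Notes Discrete Math.}, 38:265--271, 2011.

\bibitem{DKKS}
C.~Damerius, D.~Kaaser, P.~Kling and F.~Schneider.
\newblock On greedily packing anchored rectangles.
\newblock In {\em 48th International Colloquium on Automata, Languages, and Programming (ICALP 2021)}, volume 198 of {\em LIPIcs}, 2021.

\bibitem{DT}
A.~Dumitrescu and C.~D. T\'oth.
\newblock Packing anchored rectangles.
\newblock {\em Combinatorica}, 35(1):39--61, 2015.

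\bibitem{Jin}
R.~Jin.
\newblock Density versions of Pl\"unnecke inequality: epsilon-delta approach.
\newblock In {\em Combinatorial and additive number theory---CANT 2011 and 2012}, volume 101 of {\em Springer Proc. Math. Stat.}, pages 99--113. Springer, New York, 2014.

\bibitem{Riesz}
F.~Riesz.
\newblock Sur un th\'eor\`eme de maximum de MM. Hardy et Littlewood.
\newblock {\em J. London Math. Soc.}, 7:10--13, 1932.

\bibitem{Tutte}
W.~T. Tutte, editor.
\newblock {\em Recent Progress in Combinatorics}.
\newblock Academic Press, New York, 1969.

\bibitem{Winkler}
P.~Winkler.
\newblock {\em Mathematical Mind-Benders}.
\newblock A K Peters, Wellesley, MA, 2007.

\end{thebibliography}

\end{document}
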